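# Short Rational Generating Functions for Semigroups with Exponentially Many Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a linear image of the set of integer points in a rational polyhedron of fixed dimension. We show that the semigroup generated by $X$, and the sum of $h$ copies of $X$ with $h$ written in binary, have short rational generating functions that can be found in polynomial time. The same holds for the least solution of any fixed-size system of recursive inclusions with such sets as coefficients. In fixed dimension this gives polynomial time algorithms for the Frobenius number of a polytope of generators, the Hilbert series of a polytopal algebra, and the largest integrality gap of a cutting stock problem over all demands. If the generators form a difference of two such sets, even membership is NP-hard. Linear images of such differences can still be counted approximately.

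## 1. Introduction and Main Results

We begin with a version of the coin problem in which the coins are too numerous to list.

**(1.1) The Frobenius problem with many generators.** Let $X$ be a set of positive integers and let $\langle X\rangle$ be the set of all finite sums of its elements, including $0$. A *gap* is a positive integer outside $\langle X\rangle$. How many gaps are there, and which is the largest?

When the size of $X$ is fixed, Kannan [K92] finds the largest gap in polynomial time. Barvinok and Woods [BW03] compute the whole generating function of $\langle X\rangle$, and hence the number of gaps. When $X$ is an arbitrary list, deciding whether a given number lies in $\langle X\rangle$ is NP-complete [Sc86, Chapter 18].

We consider sets $X$ that may be exponentially large but have a short geometric description. Examples are a union of a few intervals, a multidimensional arithmetic progression, or the set of values of a linear function on the integer points of a polytope.

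**(1.2) Examples.** If $X=\{a,a+1,\dots,b\}$, the sums of $h$ elements fill the interval $[ha,hb]$. So $\langle X\rangle$ is a projection of the integer points of the plane cone $\{(h,z): ha\le z\le hb\}$, and the methods of [BW03] apply. The same reasoning works for a lattice polygon $P$, because every integer point of $hP$ is a sum of $h$ integer points of $P$.

In dimension three it fails. The tetrahedron $P$ with vertices $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(1,1,N)$ has four integer points. They have $10$ pairwise sums, whereas $2P$ contains $N+9$ integer points.

**(1.3) Definitions.** All numbers are written in binary, and polyhedra are given by linear inequalities with integer coefficients. For $X\subset\mathbb Z^k$ we write $h*X$ for the set of sums of $h$ elements of $X$, with repetitions allowed and $0*X=\{0\}$. Thus $\langle X\rangle=\bigcup_{h\ge0}h*X$. For a convex set $Q$, the symbol $hQ$ denotes the dilate.

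For $S\subset\mathbb Z^k_+$ let $f(S;\mathbf x)=\sum_{v\in S}\mathbf x^v$. This series converges when all $|x_i|<1$. A *short form of index $s$* for it is an identity

$$f(S;\mathbf x)=\sum_{i\in I}\alpha_i\,\frac{\mathbf x^{p_i}}{(1-\mathbf x^{b_{i1}})\cdots(1-\mathbf x^{b_{is_i}})},$$

where $s_i\le s$, $\alpha_i\in\mathbb Q$, $p_i\in\mathbb Z^k$ and $b_{ij}\in\mathbb Z^k\setminus\{0\}$.

**(1.4) Theorem.** *For every $d$ there are a number $s(d)$ and a polynomial time algorithm with the following behavior. The input is a rational polyhedron $P\subset\mathbb R^d$ and a linear map $T:\mathbb Z^d\to\mathbb Z$ such that $X=T(P\cap\mathbb Z^d)$ consists of positive integers. The algorithm finds a short form of index $s(d)$ for $f(\langle X\rangle;x)$ and the number of minimal generators of $\langle X\rangle$. It decides whether the set of gaps is finite, and if so it finds their number and the largest one.*

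Taking for $P$ the convex hull of the standard basis vectors recovers Theorem 1.5 of [BW03].

Theorem 1.4 follows from a closure property of integer projections.

**(1.5) Definition.** A *presentation* of a set $X\subset\mathbb Z^k$ is a list of rational polyhedra $P_i\subset\mathbb R^{d_i}$ and linear maps $T_i:\mathbb Z^{d_i}\to\mathbb Z^k$, for $i=1,\dots,N$, such that

$$X=\bigcup_{i=1}^N T_i(P_i\cap\mathbb Z^{d_i}).$$

The sets in this union are the *pieces*. The *width* is the largest of the numbers $N,k,d_1,\dots,d_N$. The number of inequalities defining $P_i$ is not restricted.

Here is the main result.

**(1.6) Theorem.** *Fix $w$, $m$ and $n$. Suppose we are given presentations of width at most $w$ of sets $X_1,\dots,X_m\subset\mathbb Z^k$, indices $i(1),\dots,i(m)\in\{1,\dots,n\}$, and non-negative integers $c_{\rho j}$. Let $Z_1,\dots,Z_n$ be the smallest subsets of $\mathbb Z^k$ satisfying*

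$$Z_{i(\rho)}\ \supset\ X_\rho+c_{\rho1}*Z_1+\dots+c_{\rho n}*Z_n\qquad(\rho=1,\dots,m).\tag{1.6.1}$$

*There are numbers $w'$ and $s$, depending only on $w,m,n$, and a polynomial time algorithm that finds, for each $j$, a presentation of $Z_j$ of width at most $w'$ and a short form of index $s$ for $f(Z_j\cap\mathbb Z^k_+;\mathbf x)$.*

Two special cases are worth noting.

- The inclusions $Z\supset\{0\}$ and $Z\supset X+Z$ define $\langle X\rangle$.
- The inclusions $Z_1\supset X$ and $Z_2\supset h*Z_1$ define $Z_2=h*X$. For $X=P\cap\mathbb Z^d$ this is a projection of the integer points of $P\times\dots\times P$, whose dimension can be exponential in the input size.

The output is again a presentation. So the theorem can be applied any fixed number of times, with intersections and linear maps in between and a Boolean operation at the end. The next result shows that differences cannot be moved inside, and that the dimension has to grow exponentially. Put

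$$\Gamma(X)=\{(h,z):\ h\in\mathbb Z_+,\ z\in h*X\}.$$

**(1.7) Theorem.**

1. *Given rational polygons $P'\subset P$ and a point $z\in\mathbb Z^2$, it is NP-hard to decide whether $z\in\langle (P\setminus P')\cap\mathbb Z^2\rangle$.*
2. *For every $d\ge2$ there is a polytope $P\subset\mathbb R^d$ such that every presentation of $\Gamma(P\cap\mathbb Z^d)$, with $N$ pieces and all $d_i\le D$, satisfies $D+\log_2N\ge2^{d-1}$.*

Theorem 3.3 below achieves $D+\log_2N=O(d^22^d)$, so part 2 is sharp up to a factor polynomial in $d$.

Applying a linear map after a difference also leads out of the tractable class: counting the image is #P-hard [NP22]. Approximate counting remains possible.

**(1.8) Theorem.** *Fix $w$ and $m$. Let $Y\subset\mathbb Z^k_+$ be a finite set, given as a Boolean combination of $m$ sets with presentations of width at most $w$. Let $T:\mathbb Z^k\to\mathbb Z^l$ be linear and let $0<\epsilon<1$. There is a randomized algorithm, polynomial in the input size and in $1/\epsilon$, that with probability at least $2/3$ computes $|T(Y)|$ to within a factor $1\pm\epsilon$.*

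The closest earlier work concerns membership of a single point. Goemans and Rothvoss [GR20] showed that membership in $\langle P\cap\mathbb Z^d\rangle$ is decidable in polynomial time for fixed $d$. Their structure theorem describes the semigroup as a union of polynomially many integer projections. That does not give a generating function, because computing short forms for such unions is hard in general [W04], [NP18b].

Koana and Kumabe [KK26] recently proved that high-multiplicity bin packing is fixed-parameter tractable. Jansen, Ohnesorge and Schumacher [JOS26] treated general polytopes of generators, with a better dependence on $d$. The idea of sorting the generators into residue classes and replacing each class by its convex hull is due to [KK26], and Lemma 3.1 is a form of it.

This paper extends [BW03] and does not supersede it. It uses their projection theorem as a black box and does not improve the degree of their running time. The rounding argument is borrowed as just described. What is new, as far as we know, is that these semigroups and the solutions of (1.6.1) are integer projections of bounded width that can be found efficiently. This turns questions about *all* elements or *all* gaps into polynomial time problems. Theorems 1.7 and 1.8 mark the limits of the method.

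Section 2 collects the tools. Section 3 treats sums of many points and Section 4 treats recursion. Section 5 proves the theorems above, and Section 6 gives further examples.

## 2. Presentations and Generating Functions

We call an operation on sets *effective* if, for each $w$, some polynomial time algorithm turns presentations of width at most $w$ of the arguments into a presentation of the result whose width is bounded in terms of $w$.

**(2.1) Lemma.** *Unions, intersections, Cartesian products and Minkowski sums of two sets are effective. So are images and preimages under integer affine maps between spaces of bounded dimension.*

*Proof.* For a union, concatenate the two lists. The other operations distribute over unions, so it is enough to treat single pieces $(P,T)$ and $(P',T')$.

The product is presented by $P\times P'$ and $T\times T'$. The sum is a linear image of the product. The intersection is the image under $(x,x')\mapsto Tx$ of the integer points of

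$$\{(x,x')\in P\times P':\ Tx=T'x'\}.$$

The preimage under an affine map $L$ is the image under $(y,x)\mapsto y$ of the integer points of $\{(y,x):x\in P,\ Tx=Ly\}$. For an affine image, add one variable constrained to equal $1$. ∎

Consequently, a fixed formula built from presented sets and systems of linear inequalities by "and", "or" and "there exists" defines a set with a presentation of bounded width. This presentation can be computed in polynomial time.

We need three known results.

**(2.2) Theorem.** *Fix $d$, $k$ and $s$. The following can be done in polynomial time.*

1. *Given a rational polyhedron $P\subset\mathbb R^d$ and a linear map $T:\mathbb Z^d\to\mathbb Z^k$ with $T(P)\subset\mathbb R^k_+$, find a short form for $f(T(P\cap\mathbb Z^d);\mathbf x)$ whose index is bounded in terms of $d$ and $k$.*
2. *Given a short form of index $s$ for a rational function, and a monomial substitution whose image is not contained in the poles of that function, find a short form of index $s$ for the result. In particular, find the value at $(1,\dots,1)$ if this is a regular point.*
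3. *Given a rational polyhedron $P\subset\mathbb R^d$, find linear inequalities defining $\operatorname{conv}(P\cap\mathbb Z^d)$.*

Part 1 is [BW03, Theorem 1.7] for polytopes and is proved in [NP18a] for general polyhedra. Part 2 is [BW03, Theorem 2.6]. Part 3 for polytopes is due to Hartmann [H89]; see also [CHKM92]. It extends to polyhedra because a non-empty $\operatorname{conv}(P\cap\mathbb Z^d)$ is the sum of the recession cone of $P$ and the convex hull of the integer points of $P$ in a box of polynomial bit size [Sc86, Theorem 17.1].

**(2.3) Corollary.** *Fix $w$ and $m$. Let $Y$ be the intersection of $\mathbb Z^k_+$ with a Boolean combination of $m$ sets, given by presentations of width at most $w$. In polynomial time one can find a short form of bounded index for $f(Y;\mathbf x)$ and decide whether $Y$ is empty or finite. If $Y$ is finite, one can find $|Y|$, a box containing $Y$, and the maximum on $Y$ of any integer linear function.*

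*Proof.* The indicator function of $Y$ is an integer combination of boundedly many indicator functions, each of an intersection of $\mathbb Z^k_+$ with some of the pieces. By the proof of Lemma 2.1, each such intersection is a single piece $T(P\cap\mathbb Z^d)$ with $d$ bounded and $T(P)\subset\mathbb R^k_+$. Part 1 of Theorem 2.2 gives the short form.

The intersection of $Y$ with a polytope is a set of the same kind, and its generating function is a polynomial. By part 2 we can therefore count the points of $Y$ in any polytope.

Now use part 2 to compute

$$g(t)=f(Y;t,\dots,t)=\sum_i\alpha_i\,\frac{t^{p_i}}{\prod_j(1-t^{b_{ij}})}.$$

The identity $1/(1-t^{-b})=-t^b/(1-t^b)$ lets us assume that all $b_{ij}>0$. Put

$$D=\sum_i|p_i|+\sum_{i,j}b_{ij},\qquad v(t)=\prod_{i,j}(1-t^{b_{ij}}).$$

Then $gv$ is a polynomial of degree at most $D$, and $v(0)=1$. So if $g\ne0$, its lowest term has degree at most $D$. If $g$ is a polynomial, then $\deg g\le D$.

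Hence $Y$ is non-empty exactly when it has a point with coordinate sum at most $D$, and this we can test by counting. Also, $Y$ is finite exactly when its part with coordinate sum greater than $D$ is empty, which is a test of the first kind. In that case $Y\subset[0,D]^k$, and the remaining quantities are found by counting and binary search. ∎

## 3. Sums of Many Integer Points

In this section we show that $X\mapsto\Gamma(X)$ is effective. Let $P\subset\mathbb R^d$ be a rational polyhedron, and put

$$X=P\cap\mathbb Z^d,\qquad M=\operatorname{lcm}(1,2,\dots,d).$$

For $r\in\{0,\dots,M-1\}^d$ define

$$R_r=\operatorname{conv}\{u\in\mathbb Z^d:\ r+Mu\in P\},$$

$$Y_r=\{(h,\ hr+Mu):\ h\in\mathbb Z,\ h\ge1,\ u\in hR_r\cap\mathbb Z^d\}.$$

Example 1.2 shows that a point of $Y_r$ need not be a sum of generators from the class of $r$. The next lemma says that it is a sum of generators once the other classes may be used.

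**(3.1) Lemma** (after [KK26]). *We have $Y_r\subset\Gamma(X)$.*

*Proof.* Let $z=hr+Mu$ with $u\in hR_r\cap\mathbb Z^d$. By Carathéodory's theorem there are points $v_0,\dots,v_d\in X$, all congruent to $r$ modulo $M$, and reals $\lambda_i\ge0$ such that

$$z=\sum_i\lambda_iv_i,\qquad \sum_i\lambda_i=h.$$

Write $\{\lambda\}$ for the fractional part and put

$$j=\sum_i\{\lambda_i\}=h-\sum_i\lfloor\lambda_i\rfloor,\qquad z'=\sum_i\{\lambda_i\}v_i=z-\sum_i\lfloor\lambda_i\rfloor v_i.$$

Then $j$ is an integer with $0\le j\le d$, and $z'$ is an integer vector congruent to $jr$ modulo $M$.

If $j=0$, then $z=\sum\lfloor\lambda_i\rfloor v_i\in h*X$. Otherwise $j$ divides $M$, so $v=z'/j$ is an integer vector. It is a convex combination of the $v_i$, so $v\in X$. Thus $z=jv+\sum\lfloor\lambda_i\rfloor v_i\in h*X$. ∎

The following observation, due to Eisenbrand and Shmonin [ES06], limits the number of classes needed at one time.

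**(3.2) Lemma.** *Every $z\in h*X$ is a sum of $h$ points of $X$ among which at most $2^d$ are distinct.*

*Proof.* Choose a representation $z=v_1+\dots+v_h$ that minimizes the non-negative integer $\sum\|v_i\|^2$. If two distinct summands were congruent modulo $2$, their midpoint would lie in $X$. Replacing both by the midpoint would lower the sum. ∎

**(3.3) Theorem.** *The operation $X\mapsto\Gamma(X)$ is effective. For $X=P\cap\mathbb Z^d$, the presentation has at most $(M^d+1)^{2^d}$ pieces, each coming from a polyhedron in a space of dimension at most $(d+1)2^d$.*

*Proof.* First let $X=P\cap\mathbb Z^d$. We claim that

$$\Gamma(X)=\bigcup_U\ \sum_{r\in U}Y_r,\tag{3.3.1}$$

where $U$ runs over the sets of at most $2^d$ residues, and the empty sum is $\{(0,0)\}$.

The right side lies in $\Gamma(X)$ by Lemma 3.1, since $\Gamma(X)$ is closed under addition. Conversely, take the representation of Lemma 3.2 and group its summands by their residues modulo $M$. At most $2^d$ groups occur. A group of $h_r\ge1$ summands in the class of $r$ has sum $h_rr+Mu$ with $u\in h_rR_r\cap\mathbb Z^d$. This proves (3.3.1).

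By part 3 of Theorem 2.2, applied to $(P-r)/M$, we find in polynomial time a system with $R_r=\{u:B_ru\le b_r\}$. Then $Y_r$ is a linear image of the set of integer points of the polyhedron

$$\{(h,u)\in\mathbb R^{d+1}:\ h\ge1,\ B_ru\le hb_r\}.$$

Each term of (3.3.1) is therefore a single piece, coming from a space of dimension at most $(d+1)2^d$.

Finally, let $X=\bigcup_iT_i(X_i)$ with $X_i=P_i\cap\mathbb Z^{d_i}$. Then $\Gamma(X)$ is the Minkowski sum over $i$ of the images of $\Gamma(X_i)$ under $(h,z)\mapsto(h,T_iz)$. Now apply Lemma 2.1. ∎

Since $\log M=O(d)$, this gives the bound quoted after Theorem 1.7.

## 4. Recursion and Trees

Next we reduce the system (1.6.1) to a linear condition on how often each inclusion is used.

**(4.1) Definitions.** Call $1,\dots,n$ the *sorts* and $1,\dots,m$ the *rules*. The *head* of the rule $\rho$ is $i(\rho)$.

A *tree* is a finite rooted tree with nodes labeled by rules. A node labeled $\rho$ has sort $i(\rho)$ and has exactly $c_{\rho l}$ children of sort $l$, for each $l$. A *forest* is a finite collection of trees.

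Let $a\in\mathbb Z^n_+$ and $h\in\mathbb Z^m_+$. The rule $\rho$ is *used* if $h_\rho>0$. A *chain* is a sequence $j_0,\rho_1,j_1,\dots,\rho_t,j_t$ with $t\ge0$ and $a_{j_0}>0$, in which each $\rho_q$ is used, has head $j_{q-1}$, and satisfies $c_{\rho_qj_q}>0$. A sort is *accessible* if some chain ends at it.

The next lemma is Esparza's [E97]. It was used in [VSS05] to describe Parikh images of context-free languages by existential formulas. We include a proof.

**(4.2) Lemma.** *A forest with $a_l$ roots of sort $l$ and $h_\rho$ nodes labeled $\rho$ exists if and only if the following two conditions hold.*

1. *For every sort $l$,*
$$\sum_{\rho:\,i(\rho)=l}h_\rho=a_l+\sum_\rho c_{\rho l}h_\rho.$$
2. *The head of every used rule is accessible.*

*Proof.* In a forest, both sides of (1) count the nodes of sort $l$, and the path from a root to a node gives (2).

For the converse we use induction on $\sum h_\rho$. If $h=0$, then $a=0$ by (1), and we take the empty forest. Otherwise (2) gives a sort $j$ with $a_j>0$, and (1) gives a used rule with head $j$.

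We choose such a rule $\rho$ as follows. If some chain with $t\ge1$ ends at $j$, fix a shortest one. In it, only $\rho_1$ can have head $j$. If it does, let $\rho=\rho_1$. In every other case let $\rho$ be any used rule with head $j$. Put

$$h'=h-e_\rho,\qquad a'=a-e_j+(c_{\rho1},\dots,c_{\rho n}),$$

where $e_\rho$ and $e_j$ are unit vectors. The pair $(a',h')$ satisfies (1).

We claim that for $(a',h')$, either $j$ is accessible or no used rule has head $j$. If a chain was fixed, it remains a chain, after we delete $j_0$ and $\rho_1$ in the case $\rho=\rho_1$. So $j$ is accessible. If no chain was fixed, then (2) shows that $c_{\tau j}=0$ for every used rule $\tau$. Condition (1) becomes $\sum_{i(\tau)=j}h'_\tau=a'_j$, and the claim follows.

Now let $l\ne j$ be the head of a rule used by $h'$, and take a chain to $l$ for $(a,h)$. If it avoids $j$, it is still a chain. Otherwise let $\tau$ be the rule following its last visit to $j$.

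- If $\tau=\rho$, the part after $\tau$ is a chain for $(a',h')$.
- If $\tau\ne\rho$, then $\tau$ is still used. By the claim $j$ is accessible, and hence so is $l$.

So $(a',h')$ satisfies (2), and by induction it has a forest. Since $a'_l\ge c_{\rho l}$ for every $l$, we can attach $c_{\rho l}$ of its roots of each sort $l$ to a new node labeled $\rho$. The result is a forest for $(a,h)$. ∎

## 5. Proofs

*Proof of Theorem 1.6.* Let $H_j\subset\mathbb Z^m_+$ consist of the vectors $h$ that count the labels of a tree whose root has sort $j$. We claim that

$$Z_j=\bigcup_{h\in H_j}\bigl(h_1*X_1+\dots+h_m*X_m\bigr).\tag{5.1}$$

The sets on the right satisfy (1.6.1), because trees can be joined under a new root. They are contained in every solution of (1.6.1), by induction on the height of the tree. This proves (5.1).

Apply Lemma 4.2 with $a=e_j$. Condition (2) depends only on the set $U$ of used rules and on which $c_{\rho l}$ are non-zero. For each of the at most $2^m$ sets $U$ that satisfy it, the corresponding vectors $h$ are the integer points of a polyhedron. That polyhedron is defined by the equations (1), by $h_\rho\ge1$ for $\rho\in U$, and by $h_\rho=0$ for $\rho\notin U$. So $H_j$ has a presentation of bounded width.

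By (5.1), a point $z$ lies in $Z_j$ exactly when there exist $h,z_1,\dots,z_m$ with

$$h\in H_j,\qquad (h_\rho,z_\rho)\in\Gamma(X_\rho)\ \text{ for all }\rho,\qquad z=z_1+\dots+z_m.$$

Theorem 3.3 and Lemma 2.1 give the presentation of $Z_j$, and Corollary 2.3 gives the short form. ∎

*Proof of Theorem 1.4.* By Theorem 1.6, the set $S=\langle X\rangle$ has a presentation of bounded width, computable in polynomial time. The set of gaps is $\mathbb Z_+\setminus S$. The set of minimal generators is $X\setminus(X+X+S)$, and it is finite. Apply Lemma 2.1 and Corollary 2.3 to these three sets. ∎

*Proof of Theorem 1.7.* (1) We reduce from the problem of deciding whether $b\in\langle\{a_1,\dots,a_n\}\rangle$, for distinct positive integers $a_i$. Let $P$ be the convex hull of

$$v_0=(0,1),\qquad v_i=(a_i,a_i^2)\quad(i=1,\dots,n).$$

Put $\ell_0(x,y)=x$ and $\ell_i(x,y)=y-2a_ix$. Each $\ell_i$ attains its minimum over $P$ only at $v_i$. Define

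$$P'=\{v\in P:\ \ell_i(v)\ge\ell_i(v_i)+1\ \text{ for }i=0,\dots,n\}.$$

Then $(P\setminus P')\cap\mathbb Z^2=\{v_0,\dots,v_n\}$.

If $b=\sum\mu_ia_i$ with $\mu_i\in\mathbb Z_+$, then $\sum\mu_ia_i^2\le b^2$. Adding copies of $v_0$ shows that $(b,b^2)$ lies in the semigroup generated by the $v_i$. The converse follows by looking at first coordinates.

(2) Let $n=2^{d-1}$ and $K=2n+1$. List the points of $\{0,1\}^{d-1}$ as $u_1,\dots,u_n$, and let $P$ be the convex hull of the points $v_i=(u_i,K^i)$. An integer point of $P$ projects to a vertex of the cube, so $X=P\cap\mathbb Z^d=\{v_1,\dots,v_n\}$. For $B\subset\{1,\dots,n\}$ put

$$\sigma_B=\sum_{i\in B}(1,v_i)\in\Gamma(X).$$

Suppose $\Gamma(X)$ has a presentation with $N2^D<2^n$. Choose an integer preimage of each $\sigma_B$ in one of the polyhedra. By the pigeonhole principle, two sets $B\ne B'$ have preimages that lie in the same polyhedron and are congruent modulo $2$. The midpoint of these preimages is an integer point of that polyhedron. Hence

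$$\sigma_B+\sigma_{B'}=2\sum_i\mu_i(1,v_i)\qquad\text{for some }\mu_i\in\mathbb Z_+.$$

The first coordinate gives $\sum\mu_i\le n$, so $2\mu_i<K$. Comparing the base $K$ digits of the last coordinate shows that each $i$ lies in an even number of the sets $B,B'$. So $B=B'$, a contradiction. ∎

*Proof of Theorem 1.8.* We use hashing, as in [St83], with the estimator of [BJ+02]. The hash function is a single congruence, so it adds only one integer variable. A similar device counts lattice points in balls in [SD16].

By Corollary 2.3 we know a box containing $Y$. Composing $T$ with a mixed-radix encoding, we get an integer affine function $u$ and a number $U$ of polynomial bit size with $u(Y)\subset[0,U)$ and $|u(Y)|=|T(Y)|$. Call this cardinality $N$. Put $\delta=\epsilon/2$ and $K=\lceil100/\epsilon^2\rceil$.

Find a prime $p>U$ of polynomial bit size by random sampling; this fails with probability at most $1/10$. Choose $a,b\in\{0,\dots,p-1\}$ uniformly and independently. For an integer $0\le\tau\le p$, let $N(\tau)$ be the number of $v\in u(Y)$ with $(av+b)\bmod p<\tau$. The residues of $av+b$ are uniform and pairwise independent. So $N(\tau)$ has mean $N\tau/p$ and variance at most its mean.

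For any integers $\alpha,\beta$, the set

$$\{y:\ \alpha\le u(y)\le\beta\ \text{ and }\ 0\le a\,u(y)+b-pq<\tau\ \text{ for some }q\in\mathbb Z\}$$

has a presentation of bounded width. By Corollary 2.3 we can test whether it meets $Y$. Binary search then lists the values counted by $N(\tau)$ in increasing order, so we can compute $\min\{N(\tau),K\}$.

If $N(p)=N<K$, we output $N$. Otherwise we find by binary search the least $\tau^*$ with $N(\tau^*)\ge K$, and we output $Kp/\tau^*$. Put

$$\tau_-=\lfloor(1-\delta)Kp/N\rfloor,\qquad \tau_+=\lceil(1+\delta)Kp/N\rceil.$$

By Chebyshev's inequality, $\tau^*\le\tau_-$ has probability at most $1/(\delta^2K)$. The event $\tau^*>\tau_+$ is impossible if $\tau_+\ge p$, and otherwise has probability at most $(1+\delta)/(\delta^2K)$. These two bounds add up to at most $0.12$.

Outside these events, and using $p\ge N$, we have

$$1-\delta<\frac{\tau^*N}{Kp}\le1+\delta+\frac1K.$$

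The output then lies between $(1-\epsilon)N$ and $(1+\epsilon)N$. ∎

## 6. Further Examples: Polytopal Algebras, Cutting Stock and Counter Systems

**(6.1) Polytopal algebras.** Let $P\subset\mathbb R^d_+$ be a rational polytope with $X=P\cap\mathbb Z^d$ non-empty. The algebra $\mathbb C[t\mathbf x^v:v\in X]$ is the homogeneous coordinate ring of a projective toric variety, which need not be normal [BG09]. Its multigraded Hilbert series is $f(\Gamma(X);t,\mathbf x)$.

Section 7.3 of [BW03] computes such series when the number of generators is fixed. Theorem 3.3 and Corollary 2.3 do so when only $d$ is fixed. The series also converges near $t=0$, $\mathbf x=(1,\dots,1)$. So we may substitute $\mathbf x=(1,\dots,1)$ and obtain a short form for $\sum_h|h*X|\,t^h$.

The set of *holes* is

$$\{(h,z)\in\mathbb Z_+^{1+d}:\ z\in h\operatorname{conv}X\}\setminus\Gamma(X).$$

This is a difference of two presented sets. So in polynomial time we can decide whether there are finitely many holes, and if so find their number and their largest degree $h$.

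**(6.2) Cutting stock for all demands at once.** Let $s_1,\dots,s_d\le B$ be positive integers, thought of as item sizes and a bin size. Put

$$X=\Bigl\{x\in\mathbb Z^d_+:\ \sum s_ix_i\le B\Bigr\},\qquad Q=\operatorname{conv}X.$$

A demand $b\in\mathbb Z^d_+$ needs $\operatorname{opt}(b)=\min\{h:b\in h*X\}$ bins. The standard linear relaxation has value $\operatorname{lp}(b)=\min\{\lambda\ge0:b\in\lambda Q\}$.

The gap $\operatorname{opt}(b)-\lceil\operatorname{lp}(b)\rceil$ is at most $d$, as one sees by rounding up a Carathéodory decomposition. According to the preprint [O26], it has no bound independent of $d$. The algorithms of [GR20] and [KK26] find $\operatorname{opt}(b)$ for one given $b$.

For $g\ge1$ consider

$$E_g=\{(h,b)\in\mathbb Z_+^{1+d}:\ b\in hQ,\ \ b\notin(h+g-1)*X\}.$$

Since $0\in X$, this set is non-empty exactly when some demand has gap at least $g$. By Corollary 2.3, for fixed $d$ we can compute in polynomial time the largest gap over *all* demands.

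Adding the conditions $h\ge1$ and $b\notin(h-1)Q$ makes $h$ a function of $b$. So we can also count the demands in a given box that have a given gap.

**(6.3) Counter systems.** Consider a finite automaton or a context-free grammar of fixed size, acting on a fixed number of integer counters without tests. Each transition or production adds to the counters an arbitrary vector from a set with a presentation of bounded width.

The sets of attainable final values are the least solution of a system (1.6.1). For two such systems we can therefore decide in polynomial time whether every non-negative outcome of the first is an outcome of the second. If there are finitely many exceptions, we can count them.

**Remark.** The summands in these results must be chosen independently; they cannot share a variable parameter. For example, $\{(t,z)\in\mathbb Z_+^2:z\in\langle\{t\}\rangle\}$ is the divisibility relation. It is not definable in Presburger arithmetic, so it has no presentation of any width.
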